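# Hidden KP and Gelfand–Dikii hierarchies on arbitrary Birkhoff strata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hidden hierarchies are constructed on every Birkhoff stratum of the Sato Grassmannian and of its $l$-reductions. On a dense open part of a stratum of codimension $d$, any $d$ times can be eliminated so that the remaining flows preserve the stratum. The hidden KP flows are Zakharov–Shabat equations in $2+1$ dimensions, whatever the $\bar\partial$-index. The hidden Gelfand–Dikii flows are local evolution equations in $1+1$ dimensions for every $l$. In both cases the formal solutions are described in terms of the stratum. An eight-component system of Boussinesq type is worked out.

## 1. Introduction

The Kadomtsev–Petviashvili (KP) hierarchy and its Gelfand–Dikii (GD) reductions are flows on an infinite Grassmannian [1, 2]. Their familiar equations describe these flows in the big cell, and solutions blow up on the other Birkhoff strata [3]. Mañas, Martínez Alonso and Medina [4] found that the singular locus of the KdV hierarchy has a dynamics of its own. If some times are made functions of the others, so that the flow stays in a stratum, one obtains the hierarchies of Schrödinger operators with energy-dependent potentials [5, 6]. Such hierarchies are called *hidden*.

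Konopelchenko, Martínez Alonso and Medina [7] extended this idea to KP. They treated the strata with set of orders $\mathbb N\setminus\{1,\dots,m\}$, where the $\bar\partial$-operator has index $-m$. For $m=1,2$ they obtained $(2+1)$-dimensional hierarchies. For $m\ge3$ the higher flows appeared as $(3+1)$-dimensional systems with constraints, and only an integro-differential reduction to three variables was indicated. Among the GD restrictions they considered, just two kinds have a scalar Lax operator generating the whole linear problem: the hidden KdV hierarchies and a hidden Boussinesq hierarchy, the latter also found in [8]. The other cases led to multidimensional systems. Later work deals with AKNS analogues [9] and with dispersionless equations on strata [10].

It remains to decide whether every stratum carries a hidden hierarchy, and how many independent variables such a hierarchy needs. The present paper answers both questions.

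1. Every KP or GD stratum carries a hidden hierarchy, and the eliminated times may be chosen arbitrarily (Proposition 3). The construction covers the entire stratum for exactly two series of strata (Proposition 4).
2. Every hidden KP flow satisfies a differential Zakharov–Shabat system in three variables. Conversely, every formal solution of this system comes from the stratum (Propositions 5 and 6).
3. For every $l$, every stratum and every sufficiently large $r$ prime to $l$, the hidden GD flows are commuting evolution equations for $r(l-1)$ unconstrained fields, with space variable $t_r$ (Proposition 8).

The first result concerns the minors of a matrix which, for subspaces coming from curves, represents a pointed Petri map. The classical injectivity theorem for the Petri map is due to Gieseker [11]. For general covers of the line with totally ramified points, the corresponding loci have been studied by Pflueger [12] and Aggarwal [13], who proves injectivity by degeneration. Proposition 3 is an analogue for the whole stratum which controls each maximal minor, and its proof uses no curves. The idea of differentiating a relation in the kernel goes back to Arbarello and Cornalba [14].

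The formal wave functions of Section 3 follow Krichever's method [15]. The gauge fixing and dressing of Section 4 are those of Drinfeld and Sokolov [16], as generalized in [17, 18]. These generalizations assume that the elements of positive degree are polynomial in the spectral parameter. On a stratum of codimension $d$ this fails in exactly $d$ directions, and the eliminated times compensate for them.

Section 2 describes the strata and proves the existence results. Section 3 is devoted to the hidden KP hierarchies. Section 4 treats the hidden GD hierarchies, their scalar form and an example. Solutions are formal power series throughout, and Hamiltonian structures are not discussed.

## 2. Birkhoff strata and restricted flows

### 2.1 Grassmannian and strata

Fix $l\in\{2,3,\dots,\infty\}$. The value $l=\infty$ stands for KP. In that case congruence modulo $l$ means equality, $l\mathbb N=\{0\}$, and conditions involving translation by $l$ are void. Let $I=\{n_1<n_2<\cdots\}$ be the set of positive integers not divisible by $l$, and put $\nu(n)=\#(I\cap[1,n])$.

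Let $S\subset\mathbb Z$ be bounded below, contain all large integers and satisfy $S+l\subset S$. Integers outside $S$ are called *gaps*. The stratum $\Sigma_S$ consists of the subspaces $W\subset\mathbb C((\lambda^{-1}))$ with $\lambda^lW\subset W$ whose set of orders is $S$. It contains
$$H_S=\operatorname{span}\{\lambda^a:a\in S\}.$$
If $\min S=0$, the $\bar\partial$-index of [7] is minus the number of positive gaps. Thus each negative index occurs on infinitely many KP strata.

A *box* is a pair $(a,a')$ with $a\in S$, $a'\notin S$ and $a<a'$, taken modulo simultaneous translation by $l$. Its *height* $a'-a$ lies in $I$. We list the boxes as $\alpha_1,\dots,\alpha_d$, with heights $h_1\le\dots\le h_d$. For KP they are the boxes of the Young diagram of $S$, and the heights are its hook lengths.

Let $\mathfrak g_p$ be the space of operators $\lambda^a\mapsto c_a\lambda^{a+p}$ with $l$-periodic sequence $(c_a)$. They are said to have degree $p$. Let $\mathfrak g$ be the algebra of formal sums of such operators with degrees bounded above. Multiplication by $\lambda$ is an element $\Lambda\in\mathfrak g_1$.

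The elementary operator $\varepsilon_{a'a}$ sends $\lambda^{a+il}$ to $\lambda^{a'+il}$ and kills the other monomials. There is a graded decomposition
$$\mathfrak g=\mathfrak p\oplus\mathfrak q .$$
Here $\mathfrak p$ is the subalgebra preserving $H_S$, and $\mathfrak q$ consists of the sums of multiples of the $\varepsilon_{a'a}$ with $a\in S$, $a'\notin S$. The part of $\mathfrak q$ of non-negative degree has the basis $\varepsilon_\alpha=\varepsilon_{a'a}$, indexed by the boxes $\alpha=(a,a')$.

Put $\mathcal G=1+\mathfrak g_{<0}$ and $\mathcal G_S=1+\mathfrak p_{<0}$. Choosing a monic element of each order in $W$, compatibly with multiplication by $\lambda^l$, shows that
$$\Sigma_S=\{gH_S:g\in\mathcal G\}=\mathcal G/\mathcal G_S .$$
We denote by $\Gamma\subset\mathcal G$ the group of scalar series $1+O(\lambda^{-1})$.

### 2.2 Elimination of times

The flows are $W(t)=e^{-\xi(t)}W$, where $\xi(t)=\sum_{n\in I}t_n\Lambda^n$. Let $t(u)$ be a formal family of times with $t(0)=0$. We say that it *keeps $W$ in the stratum* if there is $g(u)\in\mathcal G[[u]]=1+\mathfrak g_{<0}[[u]]$ such that
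$$e^{\xi(t(u))}g(u)H_S\subset W[[u]].\tag{2.1}$$

Define
$$P_{\alpha n}(g)=\text{coefficient of }\varepsilon_\alpha\text{ in }g^{-1}\Lambda^ng .\tag{2.2}$$
This polynomial in $g$ vanishes if $n$ is less than the height of $\alpha$, and equals $1$ if $n$ is that height. For $E=\{e_1<\dots<e_d\}\subset I$ put
$$\Delta_E(g)=\det\big(P_{\alpha_ie_j}(g)\big).$$
Conjugation by $\mathcal G_S$ acts unipotently on $\mathfrak g/(\mathfrak p+\mathfrak g_{<0})$. Hence $\Delta_E$ is a function of $W=gH_S$. It is also $\Gamma$-invariant.

**Proposition 1.** *Let $W=g_0H_S$ with $\Delta_E(W)\ne0$, and write $s_n=t_n$ for $n\in I\setminus E$. There are unique series $b_e(s)$, $e\in E$, without constant term, such that a family keeps $W$ in the stratum if and only if it satisfies*
$$t_e=b_e(s),\qquad e\in E.\tag{2.3}$$
*The operator $g$ in (2.1) is unique up to a right factor in $\mathcal G_S[[u]]$, and $g_0^{-1}e^\xi g$ is an invertible element of $\mathfrak p[[u]]$.*

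**Proof:** Working order by order in $t$, one finds a unique factorization
$$g_0^{-1}e^{-\xi(t)}g_0=(1+q(t))(1+\pi(t)),$$
with $q\in\mathfrak q[[t]]$ and $\pi\in\mathfrak p[[t]]$ vanishing at $t=0$. If $q(t(u))$ has negative degree, then $g=g_0(1+q)$ satisfies (2.1).

Conversely, assume (2.1). Then $\pi_1=g_0^{-1}e^\xi g$ lies in $\mathfrak p[[u]]$ and $\pi_1(0)\in\mathcal G_S$, so $\pi_1$ is invertible in $\mathfrak p[[u]]$. Degree by degree, factor
$$g_0^{-1}g=(1+q')\gamma,\qquad q'\in\mathfrak q_{<0}[[u]],\quad\gamma\in\mathcal G_S[[u]].$$
At $u=0$ this gives $q'=0$ and $\gamma=\pi_1$. Since $g_0^{-1}e^{-\xi}g_0=(1+q')\gamma\pi_1^{-1}$, uniqueness yields $q'=q$. So $q$ has negative degree and $g=g_0(1+q)\gamma$.

Thus (2.1) amounts to the vanishing of the $d$ box components
$$q_\alpha(t)=-\sum_nP_{\alpha n}(g_0)t_n+O(t^2).$$
The formal implicit function theorem completes the proof. $\Box$

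The restriction of the flows to (2.3) is the *hidden hierarchy* of the pair $(S,E)$. The proof also shows that $d$ is the codimension of the stratum.

### 2.3 Existence on all strata

The hidden hierarchy would be empty if $\Delta_E$ vanished identically. We first bound the heights.

**Proposition 2.** *One has $h_j\le n_j$ for all $j$. In particular $h_j\le e_j$ for every $E$.*

**Proof:** Let $(a,a')$ be a box of height $h$. To each $c$ with $a<c<a'$ and $c\not\equiv a$, attach the box $(c,a')$ if $c\in S$ and the box $(a,c)$ if $c\notin S$. Two boxes of the same kind have different heights. Two boxes of different kinds differ because $c\not\equiv a$. We obtain $\nu(h-1)$ boxes of height less than $h$.

If $h_j>n_j$, apply this to a box of least height $h>n_j$. It produces at least $\nu(n_j)=j$ boxes of height at most $n_j$, a contradiction. $\Box$

**Proposition 3.** *For every $l$, every $S$ and every $E\subset I$ with $d$ elements, $\Delta_E$ is not identically zero on $\Sigma_S$.*

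**Proof:** If $l=\infty$, choose a finite $l$ larger than $\max E$ and than the difference between the largest gap and $\min S$. The boxes do not change, and periodic operators $g$ are admissible for KP. We may therefore assume that $l$ is finite.

The form $\langle X,Y\rangle=\sum_{a=0}^{l-1}(XY)_{aa}$ is symmetric and invariant, and it pairs $\mathfrak g_p$ perfectly with $\mathfrak g_{-p}$. For a box $\alpha=(a,a')$ put $f_\alpha=\varepsilon_{aa'}$. Then
$$P_{\alpha n}(g)=\langle\Lambda^n,gf_\alpha g^{-1}\rangle .$$
Moreover $f_\alpha\in\mathfrak p$, since $a'+il\in S$ forces $i>0$ and hence $a+il\in S$.

Suppose that $\Delta_E\equiv0$. All functions below involve finitely many components of $g$, so we may truncate $\mathcal G$ to an affine space of finite dimension $D$.

*Step 1: a commutator condition.* Let $\mathcal B$ be the product of $\mathcal G$ with the group of invertible elements of $\mathfrak g_0$. Right multiplication by the latter rescales the rows of $P$, so $\Delta_E\equiv0$ on $\mathcal B$ as well.

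Let $p$ be least such that the columns $e_1,\dots,e_p$ of $P$ are dependent everywhere, and put $e=e_p$. The first $p-1$ columns are independent on a dense open set $\mathcal B^\circ$, which meets $\mathcal G$. On $\mathcal B^\circ$ there are regular functions $x_j$ such that
$$\zeta(g)=\Lambda^e+\sum_{j<p}x_j(g)\Lambda^{e_j}
\quad\text{satisfies}\quad
\langle\zeta(g),gf_\alpha g^{-1}\rangle=0\ \text{ for all }\alpha.\tag{2.4}$$

Fix $g\in\mathcal G\cap\mathcal B^\circ$. The leading $p\times p$ block of $(P_{\alpha_ie_j})$ is singular. So there is a non-zero $\eta_0\in\operatorname{span}(f_{\alpha_1},\dots,f_{\alpha_p})$ such that $\eta=g\eta_0g^{-1}$ is orthogonal to $\Lambda^{e_1},\dots,\Lambda^{e_p}$.

Keep $\eta_0$ fixed, and differentiate the identity $\langle\zeta(g),g\eta_0g^{-1}\rangle=0$ along $(1+\epsilon y)g$ with $y\in\mathfrak g_{\le0}$. The derivative of $\zeta$ is orthogonal to $\eta$, so $\langle\zeta,[y,\eta]\rangle=0$. As $y$ is arbitrary,
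$$[\zeta,\eta]\in\mathfrak g_{<0}.\tag{2.5}$$

Let $\mathfrak z$ and $\mathfrak z'$ be the kernel and image of $\operatorname{ad}\Lambda^e$. On sequences this map is $c_a\mapsto c_a-c_{a+e}$. Hence $\mathfrak g=\mathfrak z\oplus\mathfrak z'$, both summands are stable under $\operatorname{ad}\zeta$, and $\operatorname{ad}\zeta$ raises the top degree of a non-zero element of $\mathfrak z'$ by exactly $e$. Therefore (2.5) implies:

$(*)$ *the components of $g\eta_0g^{-1}$ of degree $\ge-e$ lie in $\mathfrak z$.*

A homogeneous operator lies in $\mathfrak z$ exactly when its sequence has period $l_0=\gcd(e,l)$. Note that $l_0<l$.

*Step 2: a generic $g$ admits no $\eta_0$ satisfying $(*)$.* Let $h$ be the least height occurring in $\eta_0$, and let $\eta_h$ be the component of degree $-h$. Let $\mu$ be the number of indices $j\le p$ with $h_j\ge h$. By Proposition 2 these indices satisfy $h\le e_j\le e$, so
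$$h\le e,\qquad\mu\le e-h+1 .$$
Condition $(*)$ requires $\eta_h\in\mathfrak z$. This is a non-trivial linear condition, because a single $f_\alpha$ is supported on one residue class and so is not in $\mathfrak z$. The possible lines $\mathbb C\eta_0$ thus form a set of dimension at most $\mu-2$.

Fix such an $\eta_0$, and write $g=1+\sum g_i$ with $g_i\in\mathfrak g_{-i}$. The component of $g\eta_0g^{-1}$ of degree $-h-i$ is $[g_i,\eta_h]$ plus terms depending only on $\eta_0,g_1,\dots,g_{i-1}$. We claim that
$$[\mathfrak g_{-i},\eta_h]\not\subset\mathfrak z\qquad\text{for every }i\ge1 .$$

Let $(c_a)$ be the sequence of $\eta_h$, and let $a$ be the least element of $S$ with $c_a\neq0$. Since $\eta_h\in\mathfrak p$, we have $a-h\in S$, and hence $c_{a-h}=0$. Take $y=\varepsilon_{a-h-i,\,a-h}$. The sequence of $[y,\eta_h]$ is supported on the classes of $a$ and $a-h$, and its value at $a$ is $c_a\ne0$. The integer $a+l_0$ is in neither class, because $0<l_0<l$ and $c_{a+l_0}=c_a\ne c_{a-h}$. So this sequence does not have period $l_0$, which proves the claim.

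Consequently $(*)$ imposes a non-trivial affine condition on each of $g_1,\dots,g_{e-h}$ in turn. The pairs $(g,\mathbb C\eta_0)$ satisfying $(*)$ form a set of dimension at most
$$(\mu-2)+D-(e-h)\le D-1 .$$
There are finitely many values of $h$, so these pairs cannot cover $\mathcal G\cap\mathcal B^\circ$. This contradicts Step 1. $\Box$

### 2.4 Strata on which the determinant has no zeros

For $m\in I$ put
$$S_m^+=l\mathbb N\cup\{n:n>m\},\qquad S_m^-=\mathbb N\setminus(m-l\mathbb N).$$
The restrictions studied in [7] lie on the strata $S_m^+$. For $l=2$ the two series coincide and, up to translation, exhaust the strata other than the big cell.

**Proposition 4.** *Let $d\ge1$. The function $\Delta_E$ has no zeros on $\Sigma_S$ if and only if $E=\{n_1,\dots,n_d\}$ and $S$ is a translate of some $S_m^\pm$. In that case $\Delta_E=1$.*

**Proof:** At $g=1$ the entry $P_{\alpha n}$ is $1$ if $n$ is the height of $\alpha$, and $0$ otherwise. So $\Delta_E(1)\ne0$ forces the heights to be distinct and $E$ to be the set of heights. Conversely, under these conditions the matrix is unitriangular for every $g$. By Proposition 2, distinct heights must be $n_1,\dots,n_d$.

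It remains to find the sets $S$ with distinct heights. Normalize $\min S=0$, and let $m$ be the largest gap. Then $d\le\nu(m)$. The box $(0,m)$ and the boxes attached to it in the proof of Proposition 2 already number $\nu(m)$. Hence every box has first entry congruent to $0$ or second entry congruent to $m$.

Consider
$$C=\{c:0<c<m,\ c\not\equiv0,\ c\not\equiv m\},$$
which is symmetric under $c\mapsto m-c$. By the preceding paragraph, the gaps in $C$ precede the elements of $C\cap S$. If both kinds occur, then $c=\min C$ is a gap and $m-c\in S$. The boxes $(0,c)$ and $(m-c,m)$ are then different and have the same height, which is excluded. So either $C$ consists of gaps and $S=S_m^+$, or $C\subset S$ and $S=S_m^-$.

Finally, the boxes of $S_m^+$ are the pairs $(0,c)$, and those of $S_m^-$ are the pairs $(m-c,m)$, with $c\in I\cap[1,m]$. Their heights are distinct. $\Box$

As an example outside these series, take $l=\infty$ and $S=\mathbb N\setminus\{1,3\}$. The heights are $1,1,3$. If $g\lambda^a=\lambda^a+c_a\lambda^{a-1}+\cdots$, then (2.2) gives $\Delta_{\{1,2,3\}}=\pm(c_0-2c_2+c_4)$.

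## 3. Hidden KP hierarchies

In this section $l=\infty$ and $S$ is arbitrary. Proposition 3 allows the choice $E=\{1,\dots,d\}$. Put
$$r=d+1,\qquad x=s_r,\qquad y=s_{r+1},\qquad\partial=\partial_x .$$
All heights are at most $d$, so $S+n\subset S$ for $n\ge r$.

### 3.1 Linear problems in three variables

Let $a_1<\dots<a_r$ be the least elements of $S$ in the residue classes modulo $r$. We grade $r\times r$ matrix differential operators by giving a term $f\partial^m$ in position $(i,j)$ the degree $a_j+mr-a_i$.

For $n\ge r$, let $\Lambda_n$ be the operator whose $i$-th row has the single entry $\partial^m$ in column $j$, where $a_i+n=a_j+mr$. An operator is called *monic of degree $n$* if it is $\Lambda_n$ plus terms of lower degree. It has finitely many coefficients.

Let $\Delta_E(W)\ne0$, and take $g(s)$ from Proposition 1. Define the wave vector
$$\Psi=(\psi_{a_1},\dots,\psi_{a_r})^T,\qquad\psi_a=e^\xi g(s)\lambda^a .$$

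**Proposition 5.** *For each $n>r$ there is a unique operator $B_n$, monic of degree $n$, with $\partial_{s_n}\Psi=B_n\Psi$. For $t=s_n$ with $n>r+1$, the operators $B=B_{r+1}$ and $C=B_n$ satisfy*
$$B_t-C_y+[B,C]=0.\tag{3.1}$$

**Proof:** Define the order of $\varphi\in W[[s]]$ as that of $e^{-\xi}\varphi$. By Proposition 1, $W[[s]]=e^\xi gH_S[[s]]$, so a finite order always belongs to $S$.

Since $\partial_{s_n}\xi=\lambda^n+O(\lambda^d)$, differentiation in $s_n$ raises the order by $n$ and preserves the leading coefficient. The functions $\partial^m\psi_{a_i}$ are therefore monic, and their orders run through $S$ exactly once. Subtracting leading terms expresses $\partial_{s_n}\psi_{a_i}$ as a finite combination of them, which gives $B_n$.

Because these orders are distinct, a differential operator in $x$ annihilating $\Psi$ is zero. This proves uniqueness, and (3.1) follows by cross-differentiation. $\Box$

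Equation (3.1) is a finite system of partial differential equations in $x,y,t$. No other time and no inverse of a differential operator occurs in it.

### 3.2 The strata of index $-m$ with gaps $1,\dots,m$

For $S=\mathbb N\setminus\{1,\dots,m\}$ one has $r=m+1$ and $(a_i)=(0,m+2,\dots,2m+1)$. For instance, when $m=3$,
$$B=\begin{pmatrix}0&1&0&0\\0&0&\partial&0\\0&0&0&\partial\\\partial^3&0&0&0\end{pmatrix}+\text{terms of lower degree}.$$
The same pattern holds for every $m$. When $m=1$, eliminating the second component gives a scalar equation $\psi_{yy}=\psi_{xxx}+\cdots$ of the form found in [7]. When $m\ge3$, Proposition 5 replaces the constrained $(3+1)$-dimensional systems of [7] by systems in $2+1$ dimensions.

On any stratum, the lowest component $\psi=\psi_{a_1}$ also satisfies a scalar differential equation in $x$ and $y$ alone. Indeed, let $K$ be the fraction field of $\mathbb C[[s]]$. The $r+1$ functions $\psi,\partial_y\psi,\dots,\partial_y^r\psi$ lie in a free module of rank $r$ over the Ore domain $K[\partial]$, so they are dependent.

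### 3.3 From the equations back to the stratum

We now show that (3.1) needs no supplementary constraints.

**Proposition 6.** *Let $n>r+1$. Let $B$ and $C$ be monic of degrees $r+1$ and $n$, with coefficients in $\mathbb C[[x,y,t]]$, and let them satisfy (3.1). Then there are $W\in\Sigma_S$ and a family of times*
$$t_n=t,\qquad t_{r+1}=y,\qquad t_r=x+f(y,t),\qquad t_j=\theta_j(x,y,t)\quad(1\le j\le d),$$
*the other times being zero, which keeps $W$ in the stratum. A wave vector of this family, multiplied by an invertible scalar function of $x,y,t$, solves*
$$\Psi_y=B\Psi,\qquad\Psi_t=C\Psi .$$
*If $\Delta_E(W)\neq0$, then $\theta_j=b_j(s)$.*

**Proof:** Let $\Lambda_{r+1}$ have the entries $\partial^{m_i}$ in positions $(i,\sigma(i))$. Then $\sigma$ is an $r$-cycle and $\sum m_i=r+1$. Likewise, the exponents in $\Lambda_n$ add up to $n$. We seek $\Psi$ in the form
$$\Psi_i=e^\Theta\lambda^{a_i}\Big(1+\sum_{p\ge1}c_{ip}\lambda^{-p}\Big),\qquad
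\Theta=t\lambda^n+y\lambda^{r+1}+\sum_{j\le r}\theta_j\lambda^j,$$
with $c_{1p}=0$, $\theta_{r,x}=1$ and $\theta_j(0)=0$. A vector with components $e^\Theta(\delta_i\lambda^{a_i+J}+\cdots)$ is said to have coefficients $\delta_i$ at *level* $J$.

*The $y$-equation.* At level $r+1-p$ the equation $\Psi_y-B\Psi=0$ reads
$$c_{ip}-c_{\sigma(i)p}-m_i\theta_{r-p,x}+F_{ip}=0.\tag{3.2}$$
Among the unknowns, $F_{ip}$ involves only the $c_{jp'}$ with $p'<p$ and derivatives of the $\theta_j$ with $j>r-p$. The sum of (3.2) over $i$ determines $\theta_{r-p,x}$, and the $c_{ip}$ are then determined as well. So there is a unique solution for each choice of the functions $\theta_j|_{x=0}$. We start by taking them all zero.

*The defect.* By (3.1), the vector $D=\Psi_t-C\Psi$ satisfies $D_y=BD$. Its level is at most $n-1$. Write $D=\rho\Psi+D'$, where $\rho$ is a scalar series and $D'_1=0$. Then
$$(\partial_y-B)D'=[B,\rho]\Psi-\rho_y\Psi.\tag{3.3}$$
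If $D'\ne0$ has top level $J'$ and coefficients $\delta_i'$ there, the left side has coefficients $\delta'_i-\delta'_{\sigma(i)}$ at level $J'+r+1$. They have sum zero, and they do not all vanish because $\delta_1'=0$. In particular, $\rho=0$ implies $D=0$.

If $\rho=\delta\lambda^J+\cdots$ with $\delta\neq0$, the right side of (3.3) has level at most $J+1$, with coefficients $m_i\delta_x$ there. Hence $D'$ has level at most $J-r$, and summing over $i$ at level $J+1$ gives $(r+1)\delta_x=0$. Thus the top coefficients of a non-zero defect are all equal to one function $\delta(y,t)$.

*Removing the defect.* Put $p=n-J$ and $j=r+1-p\le r$. Add to $\theta_j|_{x=0}$ a function $\phi(y,t)$ with $\phi(0,t)=0$. Equations (3.2) with smaller $p$ are unaffected, and each $F_{ip}$ increases by $\phi_y$. So $\theta_{j-1,x}$ increases by $r\phi_y/(r+1)$.

The coefficients of $D$ at level $n-p$ have the form (3.2), with the permutation and exponents of $\Lambda_n$. At levels $\ge J$, the only $t$-derivatives of the $\theta$'s that occur have index at least $J$, and $J>j$ because $n>r+1$. Therefore the levels above $J$ are unchanged, and the sum of the coefficients at level $J$ becomes
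$$r\delta-\frac{nr}{r+1}\,\phi_y .$$
Choose $\phi_y=(r+1)\delta/n$. Since top coefficients are equal to one another, the new defect has level less than $J$. Repeating this step changes each unknown only finitely many times, and in the limit $D=0$.

*The subspace.* Let $W$ be spanned by the values of the $\partial^m\Psi_i$ at the origin. Their orders run through $S$, so $W\in\Sigma_S$. The two linear equations show that all Taylor coefficients of $\Psi$ lie in $W$.

Let $\xi$ be the part of $\Theta$ of positive degree. Define $g\lambda^{a_i+mr}=e^{-\xi-\theta_0}\partial^m\Psi_i$, and let $g$ fix $\lambda^a$ for each gap $a$. Then (2.1) holds, and $\Psi_i=e^{\theta_0}e^{\xi}g\lambda^{a_i}$. The last assertion follows from Proposition 1. $\Box$

## 4. Hidden Gelfand–Dikii hierarchies

Now let $l$ be finite, let $S$ and $E$ be arbitrary, and put $k=\lambda^l$. Fix a positive integer $r$, prime to $l$ and larger than all elements of $E$, and set $x=s_r$. By Proposition 2 all heights are less than $r$, so $\Lambda^r\in\mathfrak p$.

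In this section $a_1<\dots<a_l$ are the least elements of $S$ in the residue classes modulo $l$. In the basis $\lambda^{a_i}$, the algebra $\mathfrak p$ is that of $l\times l$ matrices polynomial in $k$.

### 4.1 Phase space and flows

Since $r$ is prime to $l$, the kernel of $\operatorname{ad}\Lambda^r$ consists of the scalar series. Its image $\mathfrak z'$ consists of the operators whose homogeneous components have sequences of average zero.

No scalar series of negative order preserves $H_S$. Hence $\operatorname{ad}\Lambda^r$ is injective on the finite-dimensional space $\mathfrak p_{<0}$. Choose a graded complement:
$$\mathfrak p_{<r}=[\Lambda^r,\mathfrak p_{<0}]\oplus\mathfrak s .\tag{4.1}$$

Two standard recursions [16] apply to any $U(x)\in\Lambda^r+\mathfrak p_{<r}$.

**(a)** There is a unique $\gamma(x)\in\mathcal G_S$ such that $\gamma^{-1}U\gamma+\gamma^{-1}\gamma_x\in\Lambda^r+\mathfrak s$. Indeed, its component $\gamma_p$ of degree $-p$ first appears in degree $r-p$, through $[\Lambda^r,\gamma_p]$.

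**(b)** There are unique $T=1+\sum_{p\geq1}T_p$ with $T_p\in\mathfrak z'_{-p}$, and $\Omega=\Lambda^r+\sum_{j<r}\omega_j\Lambda^j$, such that
$$U=T^{-1}\Omega T+T^{-1}T_x.\tag{4.2}$$
Indeed, in degree $r-p$ the equation $TU=\Omega T+T_x$ reads
$$[\Lambda^r,T_p]+\omega_{r-p}\Lambda^{r-p}=U_{r-p}+\text{earlier terms}.$$
The components of $T$ and $\Omega$ are differential polynomials in $U$. Derivatives enter only for $p>r$. So, for $0\le j<r$, the function $\omega_j$ is the average of $U_j$ plus a polynomial in the components of higher degree.

Define the phase space
$$\mathcal U=\{U\in\Lambda^r+\mathfrak s:\ \omega_j(U)=0\ \text{ for }0\le j<r,\ j\notin E\}.$$

**Proposition 7.** *$\mathcal U$ is an affine space of dimension $r(l-1)$.*

**Proof:** By (4.1), $\dim\mathfrak s=\sum_{j=0}^{r-1}\dim\mathfrak p_j=lr-d$.

For $j\ge0$ the average is a non-zero functional on $\mathfrak p_j$, which contains $\varepsilon_{a_l+j,\,a_l}$. It vanishes on commutators with $\Lambda^r$, so it is non-zero on $\mathfrak s_j$. Taken in order of decreasing $j$, each of the $r-d$ equations $\omega_j=0$ therefore expresses one coordinate polynomially in the others. This leaves $lr-r$ free coordinates. $\Box$

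We regard these coordinates as fields depending on $x$. Put
$$M_n=T^{-1}\Lambda^nT,\qquad\Delta=\Delta_E(T).$$
Where $\Delta\ne0$, Cramer's rule gives, for each $n\in I\setminus E$, unique coefficients $v_{en}$ such that
$$R_n=M_n+\sum_{e\in E}v_{en}M_e$$
has no box components. Then $(R_n)_{\ge0}\in\mathfrak p$.

By (4.2), $\partial_xM_n+[U,M_n]=0$. Hence
$$\partial_x(R_n)_{\ge0}+[U,(R_n)_{\ge0}]=\sum_{e}(\partial_xv_{en})M_e-\partial_x(R_n)_{<0}-[U,(R_n)_{<0}].$$
The left side lies in $\mathfrak p$, and the right side has degree less than $r$. By the recursion used in (a), there is a unique
$$V_n\in(R_n)_{\ge0}+\mathfrak p_{<0}$$
for which $K_n=\partial_xV_n+[U,V_n]$ lies in $\mathfrak s$. We arrive at the equations
$$\frac{\partial U}{\partial s_n}=K_n=\partial_xV_n+[U,V_n],\qquad n\in I\setminus E.\tag{4.3}$$
Their right sides are differential polynomials in the fields, divided by powers of $\Delta$.

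**Proposition 8.**

*(i) The differential polynomial $\Delta$ is not zero. The flows (4.3) are tangent to $\mathcal U$, commute and are linearly independent. Every $\omega_j$ is a conserved density.*

*(ii) The hidden hierarchy gives a bijection from*
$$\{W\in\Sigma_S:\Delta_E(W)\ne0\}/\Gamma$$
*onto the formal solutions of (4.3) in $\mathcal U$ with $\Delta\ne0$ at $s=0$. Apart from this inequality, the initial data are $r(l-1)$ arbitrary series in $x$.*

*(iii) For $S=S_m^\pm$ and $E=I\cap[1,m]$, the equations are polynomial.*

**Proof:** Let $\Delta_E(W)\ne0$, and put $\Phi=e^\xi g(s)$. By Proposition 1, the operators $\widetilde V_n=\Phi^{-1}\partial_{s_n}\Phi$ lie in $\mathfrak p[[s]]$. Moreover $U=\widetilde V_r$ lies in $\Lambda^r+\mathfrak p_{<r}[[s]]$. By (a), there is exactly one choice of $g$ with $U\in\Lambda^r+\mathfrak s[[s]]$.

Write $g=cT$, where $c$ is the scalar part of $g$, so that $T\in1+\mathfrak z'_{<0}[[s]]$. Then
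$$\widetilde V_n=T^{-1}\big(\partial_{s_n}\xi+c^{-1}\partial_{s_n}c\big)T+T^{-1}\partial_{s_n}T.\tag{4.4}$$
For $n=r$, uniqueness in (b) shows that this $T$ is the operator of (4.2), and that $\Omega=\xi_x+c^{-1}c_x$. Hence $U$ takes values in $\mathcal U$, and $\Delta|_{s=0}=\Delta_E(W)$.

For general $n$, (4.4) shows that $\widetilde V_n-M_n-\sum_e(\partial_{s_n}b_e)M_e$ has negative degree. Since $\widetilde V_n\in\mathfrak p[[s]]$, it follows that $\partial_{s_n}b_e=v_{en}$. Cross-differentiation of $\Phi$ gives
$$\partial_x\widetilde V_n+[U,\widetilde V_n]=\partial_{s_n}U\in\mathfrak s[[s]].$$
So $\widetilde V_n=V_n$, and $U$ solves (4.3). Equation (4.4) also gives the local conservation laws
$$\partial_{s_n}\Omega=\partial_x\big(TV_nT^{-1}-(\partial_{s_n}T)T^{-1}\big).$$
By Proposition 3 such a $W$ exists, so $\Delta$ is not the zero polynomial.

Conversely, let $U(x)$ be any formal series with values in $\mathcal U$ and with $\Delta\ne0$ at $x=0$. Put
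$$t_r=x,\qquad t_e=\int_0^x\omega_e\,dx\quad(e\in E),\qquad g=\exp\Big(\int_0^x\Omega_{<0}\,dx\Big)\,T,$$
and set the other times to zero. By (4.2) and the definition of $\mathcal U$, the operator $\Phi=e^\xi g$ satisfies $\Phi_x=\Phi U$. Hence $g(0)^{-1}\Phi\in\mathfrak p[[x]]$, and this family keeps $W=g(0)H_S$ in the stratum. By Proposition 1 and uniqueness in (a), the solution attached to $W$ has initial value $U(x)$.

Thus every jet with $\Delta\ne0$ is the jet of a simultaneous solution of (4.3) in $\mathcal U$. Tangency, commutativity and the conservation laws therefore hold identically.

A formal solution of (4.3) is determined by its initial value, so every solution with $\Delta\neq0$ at $s=0$ comes from some $W$. The solution determines $T|_{s=0}$, and hence determines $W=cTH_S|_{s=0}$ up to $\Gamma$. Multiplying $W$ by an element of $\Gamma$ does not change $U$. This proves (ii), and (iii) follows from Proposition 4.

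Finally, suppose that $\sum\kappa_nK_n=0$ with finitely many non-zero constants $\kappa_n$. Then $\sum\kappa_n\partial_{s_n}T=0$ on every solution. By (4.4), the scalar series
$$F=\sum\kappa_n\big(\partial_{s_n}\xi+c^{-1}\partial_{s_n}c\big)\Big|_{s=0}$$
satisfies $FW\subset W$.

The condition $\Delta_E(W)\neq0$ involves finitely many coefficients of the generators $w_i=g_0\lambda^{a_i}$. We may therefore choose $W$ so that $w_1,\dots,w_l$ are algebraically independent over $\mathbb C(\lambda)$. Write $Fw_1=\sum p_i(k)w_i$ and $Fw_2=\sum p_i'(k)w_i$. The identity
$$w_2\sum p_iw_i=w_1\sum p_i'w_i$$
forces $p_i=0$ for $i\ne1$, so $F=p_1(k)$. But $\kappa_n$ is the coefficient of $\lambda^n$ in $F$, and $l\nmid n$. Hence all $\kappa_n$ vanish. $\Box$

### 4.2 Scalar spectral problems

We can now locate the hidden KdV and Boussinesq hierarchies within this family. Normalize $\min S=0$, and let $\mu$ be the number of positive gaps. Put $\psi_a=e^\xi g\lambda^a$ and $\psi=\psi_0$, and define the polynomial matrix $A(k)$ by
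$$\partial_x^j\psi=\sum_iA_{ji}(k)\psi_{a_i},\qquad0\le j<l .$$

**Proposition 9.** *The polynomial $\det A$ has leading coefficient $\pm1$ and degree*
$$\delta=\tfrac12(l-1)(r-1)-\mu .$$
*The function $\psi$ satisfies a monic equation of order $l$ in $x$, whose coefficients are polynomials in $k$ divided by $\det A$. The functions $k^i\partial_x^j\psi$, $0\le j<l$, generate all the $\psi_a$ if and only if $\delta=0$. Outside the big cell this requires $l=2$ or $(l,r)=(3,2)$.*

**Proof:** Comparison of orders gives $\deg A_{ji}\le(jr-a_i)/l$. Equality holds exactly when $a_i\equiv jr$, and the entry is then monic. These entries define a permutation, so $\det A$ has leading coefficient $\pm1$ and degree $\big(\sum_jjr-\sum_ia_i\big)/l$. This equals $\delta$, since $\sum a_i=l(l-1)/2+l\mu$. Inverting $A$ gives the scalar equation and the criterion for generation.

The set $S$ contains the semigroup generated by $l$ and $r$. For $r\geq2$ this semigroup has $(l-1)(r-1)/2$ positive gaps, the largest being $lr-l-r$. If $\delta=0$, then $S$ is this semigroup. For $d>0$ the number $lr-l-r$ is then a height, so it is less than $r$. This means $(l-2)(r-1)<2$, with $r\ge2$. $\Box$

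The exceptional cases are those of [7, Proposition 2]. Proposition 7 gives them $2m+1$ fields for $l=2$, $r=2m+1$, and four fields for $(l,r)=(3,2)$, in agreement with [7]. In all other cases the hierarchy is still $(1+1)$-dimensional. Its scalar operator may have poles at the $\delta$ zeros of $\det A$, and these poles are absent from the matrix problem.

### 4.3 An eight-component hidden Boussinesq system

Take $l=3$, $S=\{0,3,4,5,\dots\}$, $E=\{1,2\}$ and $r=4$. Then $(a_i)=(0,4,5)$ and $\delta=1$, so this case is outside the two series of [7].

The five gauge parameters can be fixed by taking $\psi_4=\psi_x$, and by choosing $\varphi=\psi_5$ so that $\psi_{xx}$ contains no terms $k\psi_x$, $k\psi$ or $k^2\psi$. The conditions $\omega_0=\omega_3=0$ say that $U$ is traceless. The spectral problem becomes
$$\psi_{xx}=(k+v)\varphi+u\psi_x+w\psi,\qquad\varphi_x=p\psi+q\psi_x-u\varphi,$$
where
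$$p=k^3+p_2k^2+p_1k+p_0,\qquad q=q_1k+q_0 .$$

Let $t=s_5$. Comparison of the two highest orders shows that $\psi_t-\varphi$ has order at most $3$, so it is a multiple of $\psi$ by a linear polynomial in $k$. By (4.4), $V_5$ is traceless. Cross-differentiation then gives
$$\psi_t=\varphi-\tfrac23q\psi,\qquad\varphi_t=G\psi+H\psi_x+\tfrac13q\varphi .$$
The polynomials $G,H$ and the $k$-independent remainders $X,Y$ are defined by division by $k+v$:
$$\begin{aligned}
p-uq-\tfrac13q_x&=(k+v)H+X,\\
p_x-2up+wq+\tfrac23(uq_x-q_{xx})&=(k+v)G+Y .
\end{aligned}$$
The remaining compatibility conditions are
$$\begin{aligned}
v_t&=2u^2-u_x-w,\qquad u_t=X,\qquad w_t=Y,\\
q_t&=G+H_x+2uH,\\
p_t&=G_x+uG+wH+\tfrac23qq_x .
\end{aligned}\tag{4.5}$$

The $k^2$ terms cancel in the equation for $q$. So (4.5) is a polynomial system for the eight fields $u,v,w,q_0,q_1,p_0,p_1,p_2$. The eliminated times satisfy $3b_{2,x}=q_1$ and $3b_{1,x}=v+p_2$, and the corresponding conservation laws can be read off from (4.5):
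$$q_{1,t}=(2p_2-v)_x,\qquad(v+p_2)_t=\big(\tfrac13q_1^2-3u\big)_x .$$
By Proposition 8, this system belongs to an infinite polynomial hierarchy, whose formal solutions are parametrized by $\Sigma_S/\Gamma$.
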